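\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{A short proof of the Magnus property\\ for some amalgamated products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group has the Magnus property if each of its elements is determined, up to conjugation and inversion, by its normal closure. We give a short proof of C.~Feldkamp's theorem that this holds for the groups $\langle a,b,y_1,\dots,y_n \mid [a,b]u\rangle$, where $u$ is a word in $y_1,\dots,y_n$. Among them is the fundamental group of the closed non-orientable surface of genus~$3$. A single HNN splitting reduces the theorem to the case of a free group.
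\end{abstract}

\section{Introduction}

We write $\ncl{r}_G$ for the normal closure of an element $r$ in a group $G$, and we put $[a,b]=a^{-1}b^{-1}ab$. One says that $G$ has the \emph{Magnus property} if $\ncl{r}_G=\ncl{s}_G$ forces $r$ to be conjugate to $s$ or $s^{-1}$. The name goes back to the following result of 1930.

\begin{theorem}[W.~Magnus {\cite{Mag30}; see \cite[Proposition II.5.8]{LS77}}]\label{free}
Every free group has the Magnus property.
\end{theorem}

O.~Bogopolski \cite{Bog05} and J.~Howie \cite{How04} extended this to the fundamental groups of closed orientable surfaces. O.~Bogopolski and K.~Sviridov \cite{BS08} treated the groups $\langle a,b,y_1,\dots,y_n\mid [a,b]uv\rangle$, where $u$ and $v$ are non-trivial reduced words in disjoint sets of $y$-letters. This covers the non-orientable surfaces of genus at least $4$. C.~Feldkamp \cite{Fel17} settled genus $3$ by proving the theorem below, and he later adapted his method to locally indicable groups \cite{Fel20}. The purpose of this note is to give a simpler proof. The assumption $u\neq 1$ made in \cite{Fel17} will not be needed.

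\begin{main}\label{main}
Let $n\geqslant 0$ and let $u$ be any word in $y_1,\dots,y_n$. Then the group
\[
G=\langle a,b,y_1,\dots,y_n\mid [a,b]u\rangle
\]
has the Magnus property.
\end{main}

Taking $u=[y_1,y_2]\cdots[y_{2g-3},y_{2g-2}]$ or $u=y_1^2\cdots y_{g-2}^2$, we obtain the results on surfaces all at once.

\begin{corollary}
The fundamental group of a closed orientable surface of genus $g\geqslant 1$, or of a closed non-orientable surface of genus $g\geqslant 3$, has the Magnus property.
\end{corollary}

The proofs in \cite{BS08,Fel17} adjoin a root of $a$ and pass to the kernel of a homomorphism onto $\mathbb{Z}$. There the element $r$ turns into an infinite family of relators $r_i$, and the quotients by $r_i,\dots,r_j$ are decomposed inductively as amalgamated products. In \cite{Fel17} this requires $\alpha$- and $\omega$-limits, suitable conjugates, a duality, and a second argument for elements of non-positive $\alpha$-$\omega$-length. We need none of these. We write $G$ as an HNN extension of a free group that is just large enough to contain conjugates of both $r$ and $s$, and we observe that these conjugates have the same normal closure in that free group. Apart from Theorem~\ref{free}, we use only the Freiheitssatz and the fact that the base of an HNN extension embeds in it \cite[Theorem IV.2.1]{LS77}.

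The splitting technique is known. It is D.~Moldavanskii's form \cite{Mol67} of Magnus' method. For one-relator quotients of orientable surface groups it is ``Hempel's trick'', due to J.~Hempel and J.~Howie \cite{Hem90,How04}. The work closest to ours is that of Y.~Antol\'{\i}n, W.~Dicks and P.~Linnell \cite[Sections 5 and 6]{ADL11}. In order to study local indicability and $L^2$-Betti numbers, they apply the automorphisms used in Section~\ref{reduction}, rewrite $r$ in a normal form, and obtain the splitting of $G/\ncl{r}_G$ that underlies Lemma~\ref{quotient}. What we add is the observation that one minimal choice, made for $r$ and $s$ together, replaces all normal forms and yields the Main Theorem. No result of these papers is assumed.

In Section~\ref{reduction} we reduce to elements of exponent sum zero and describe the splittings of $G$. The proof is completed in Section~\ref{proof}.

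\section{Reduction to exponent sum zero and splittings of \boldmath{$G$}}\label{reduction}

Let $G$ be as in the Main Theorem. The exponent sums in $a$ and in $b$ vanish on the relator, so they define homomorphisms $\sigma_a,\sigma_b\colon G\to\mathbb{Z}$. It is enough to prove the following special case.

\begin{proposition}\label{prop}
Let $r,s\in G$ satisfy $\ncl{r}_G=\ncl{s}_G$ and $\sigma_a(r)=0$. Then $r$ is conjugate to $s$ or $s^{-1}$.
\end{proposition}

\begin{proof}[Deduction of the Main Theorem]
Suppose that $\ncl{r}_G=\ncl{s}_G$. Each of the Nielsen transformations $a\mapsto b^{\pm1}a$ and $b\mapsto a^{\pm1}b$ (all other generators being fixed) fixes $[a,b]$ and $u$, and hence induces an automorphism of $G$. These automorphisms change the pair $(p,q)=(\sigma_a(r),\sigma_b(r))$ into $(p,q\pm p)$ and $(p\pm q,q)$, respectively. By the Euclidean algorithm, followed if necessary by $(p,0)\mapsto(p,p)\mapsto(0,p)$, there is an automorphism $\varphi$ of $G$ with $\sigma_a(\varphi(r))=0$. By Proposition~\ref{prop}, $\varphi(r)$ is conjugate to $\varphi(s)^{\pm1}$. Hence $r$ is conjugate to $s^{\pm1}$.
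\end{proof}

\noindent
\textbf{Notation.} For $i\geqslant 0$ put $y_{m,i}=a^{-i}y_ma^{i}$ and $Y_i=\{y_{1,i},\dots,y_{n,i}\}$. We consider the chain $N_0\subseteq N_1\subseteq\cdots$ of subgroups of $G$ given by
\[
N_0=\langle b\rangle,\qquad N_d=\langle b,Y_0,\dots,Y_{d-1}\rangle\quad(d\geqslant1).
\]

\begin{lemma}\label{splitting}
Let $d\geqslant1$. Then $N_d$ is free, and each of $N_{d-1}$ and $a^{-1}N_{d-1}a$ is a free factor of $N_d$. Moreover, $G$ is the HNN extension of $N_d$ with stable letter $a$ and these two associated subgroups.
\end{lemma}

\begin{proof}
The relation $[a,b]u=1$ is equivalent to $a^{-1}ba=bu$. Introducing the $y_{m,i}$ as generators by Tietze transformations, we get
\begin{equation}\label{pres}
G=\langle\, a,b,Y_0,\dots,Y_{d-1}\mid a^{-1}ba=bu,\ \ a^{-1}y_{m,i}\,a=y_{m,i+1}\,\rangle,\tag{2.1}
\end{equation}
where $1\leqslant m\leqslant n$ and $0\leqslant i\leqslant d-2$. Let $F$ be the abstract free group with basis $\{b\}\cup Y_0\cup\dots\cup Y_{d-1}$. Since $u$ is a word in $Y_0$, replacing $b$ by $bu$ gives a second basis of $F$. The relations in \eqref{pres} say that conjugation by $a$ induces a bijection
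\[
\{b\}\cup Y_0\cup\dots\cup Y_{d-2}\ \longrightarrow\ \{bu\}\cup Y_1\cup\dots\cup Y_{d-1}
\]
from a subset of the first basis to a subset of the second. (For $d=1$ these subsets are $\{b\}$ and $\{bu\}$.) So \eqref{pres} presents an HNN extension of $F$ along an isomorphism between two free factors. In particular, $F$ embeds in $G$. Its image is $N_d$, and the images of the two free factors are $N_{d-1}$ and $a^{-1}N_{d-1}a$.
\end{proof}

\begin{corollary}\label{exhaust}
Every $g\in G$ with $\sigma_a(g)=0$ has a conjugate in some $N_d$.
\end{corollary}

\begin{proof}
Since $G=\langle a,N_1\rangle$ and $\sigma_a(g)=0$, the element $g$ is a product of finitely many elements $a^{-i}xa^{i}$ with $x\in N_1$ and $i\in\mathbb{Z}$. After conjugating $g$ by a power of $a$, we may assume that all these $i$ are non-negative. The inclusions $a^{-1}N_{d-1}a\subseteq N_d$ then give $a^{-i}xa^{i}\in N_{i+1}$.
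\end{proof}

\section{Proof of Proposition \ref{prop}}\label{proof}

\subsection{One-relator quotients of \boldmath{$G$}}

We state the Freiheitssatz without reference to a basis.

\begin{theorem}[Magnus' Freiheitssatz {\cite{Mag30}; see \cite[Proposition II.5.1]{LS77}}]\label{FS}
Let $A$ be a free factor of a free group $F$. If $r\in F$ is not conjugate in $F$ to an element of $A$, then $\ncl{r}_F\cap A=1$.
\end{theorem}

This is the usual statement: if a basis of $A$ is extended to a basis of $F$, then the cyclically reduced form of $r$ contains one of the added letters.

\begin{lemma}\label{quotient}
Let $d\geqslant1$, and suppose that $r\in N_d$ is not conjugate in $G$ to an element of $N_{d-1}$. Then
\begin{itemize}
\item[{\rm(1)}] $\ncl{r}_G\cap N_d=\ncl{r}_{N_d}$,
\item[{\rm(2)}] $\ncl{r}_G\cap N_{d-1}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By assumption, no conjugate of $r$ lies in $N_{d-1}$ or in $a^{-1}N_{d-1}a$. By Lemma~\ref{splitting} and Theorem~\ref{FS}, both subgroups map injectively to $N_d/\ncl{r}_{N_d}$. Therefore, adding the relation $r=1$ to \eqref{pres} presents $G/\ncl{r}_G$ as an HNN extension with base $N_d/\ncl{r}_{N_d}$ and stable letter $a$. Thus both natural maps
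\[
N_{d-1}\ \longrightarrow\ N_d/\ncl{r}_{N_d}\ \longrightarrow\ G/\ncl{r}_G
\]
are injective. Injectivity of the second map is (1), and injectivity of the composition is (2).
\end{proof}

\subsection{Conclusion of the proof}

Let $R=\ncl{r}_G=\ncl{s}_G$, where $\sigma_a(r)=0$. Then $\sigma_a$ vanishes on $R$, so $\sigma_a(s)=0$ as well. By Corollary~\ref{exhaust}, there is a \emph{least $d\geqslant0$ such that $N_d$ contains both a conjugate of $r$ and a conjugate of $s$}. We replace $r$ and $s$ by these conjugates.

If $d=0$, then $r=b^p$ and $s=b^q$ with $p\mathbb{Z}=\sigma_b(R)=q\mathbb{Z}$. Hence $r=s^{\pm1}$.

Let $d\geqslant1$. By minimality, one of the two elements has no conjugate in $N_{d-1}$. The situation is symmetric, so we may assume that it is $r$. In particular $R\neq1$, and so $s\neq1$. Every conjugate of $s$ is thus a non-trivial element of $R$, whereas $R\cap N_{d-1}=1$ by Lemma~\ref{quotient}\,(2). Hence $s$ has no conjugate in $N_{d-1}$ either. Now Lemma~\ref{quotient}\,(1) applies to both elements and gives
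\[
\ncl{r}_{N_d}\ =\ R\cap N_d\ =\ \ncl{s}_{N_d}.
\]
Since $N_d$ is free, $r$ is conjugate to $s^{\pm1}$ by Theorem~\ref{free}. This proves Proposition~\ref{prop}, and with it the Main Theorem. \qed

\end{document}
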